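# On the Range of the Quantum Potential in Curved Configurational Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonical quantization of geodesic motion produces a quantum potential which depends on the rule of ordering and on the coordinates. We determine all the potentials that arise from global coordinate systems, for each rule of the one-parameter Hermitian family and each Riemannian metric on $\mathbb R^n$, $n\ge2$. On a complete space, the rule $\hat p_i\omega^{ij}\hat p_j$ gives exactly the nonnegative Schrödinger operators without a square-integrable zero mode. Every other rule, including those of Weyl, Rivier and Born–Jordan, gives *every* smooth potential. The coordinates which do this are of class $C^1$ and arbitrarily close to given ones. They can be taken of class $C^\infty$ if $n\ge3$ and the rule is not Weyl's. Thus the ordering which Tagirov selected by a local approximate comparison is the only one that restricts the potential at all.

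*Key words:* quantum potential, ordering of operators, Riemannian space, convex integration.

## 1. INTRODUCTION

A particle moving along the geodesics of a metric $\omega_{ij}$ has the Hamilton function $\omega^{ij}p_ip_j$, in the units $\hbar=2m=1$ used throughout. Its canonical quantization requires two choices: an order of the noncommuting factors, and the coordinates $q^i$ which become the position operators. The result is $-\Delta+V_q$, where $\Delta$ is the Laplace–Beltrami operator and the *quantum potential* $V_q$ depends on both choices. This potential was found by DeWitt (1952). For the Weyl rule it was studied by Mizrahi (1975) and by Gervais and Jevicki (1976). It can be avoided by building covariance into the quantization, see Assirati and Gitman (2017), but our subject is the canonical procedure itself.

Tagirov (2002) reduced the first choice to a real parameter $\nu$. He selected $\nu=2$, that is $\hat p_i\omega^{ij}\hat p_j$, by requiring agreement with the quasi-classical Hamiltonian $-\Delta+R/6$ of DeWitt (1957), where $R$ is the scalar curvature. The agreement holds at one point, the origin of normal coordinates. He supported the same value by path integration, and later by Schrödinger's variational principle (Tagirov, 2013, 2018).

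The second choice, which involves $n$ arbitrary functions, remained unresolved in these works. The paper of 2002 asserts that for a generic metric no coordinates annul $V_q$ in a domain. That of 2018 notes that coordinates with constant $\det\omega_{ij}$ do so when $\nu=2$. To our knowledge, the set of Hamiltonians obtainable from a given metric has not been determined.

We determine this set, exactly and on the whole space. For $\nu=2$ it is described by a spectral condition. For every other $\nu$ it contains all Schrödinger operators with smooth potentials. This characterizes $\nu=2$ without an approximation, preferred coordinates or a second formalism. It also disproves the assertion on the vanishing of $V_q$, and decides when the canonical and quasi-classical Hamiltonians can coincide everywhere.

The case $\nu=2$ follows quickly from known theorems. The main work concerns $\nu\ne2$. There we use corrugations in the manner of Nash (1954), Kuiper (1955) and Gromov (1986). The closest model for our $C^1$ construction is the treatment of the Monge–Ampère equation by Lewicka and Pakzad (2017). To obtain smooth coordinates, each corrugation is corrected to an exact solution, by a device used for the scalar curvature equation by Fischer and Marsden (1975).

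In Section 2 the results are formulated and the transformation law of $V_q$ is derived. Section 3 treats $\nu=2$. Sections 4 and 5 treat the other orderings, in $C^1$ and in smooth coordinates respectively. Section 6 discusses the consequences.

## 2. CANONICAL HAMILTONIANS AND THEIR DEPENDENCE ON COORDINATES

### 2.1. ASSUMPTIONS AND DEFINITIONS

We work in Tagirov's setting.

**(A1)** The configurational space $M$ is diffeomorphic to $\mathbb R^n$ and carries a smooth Riemannian metric, with measure $\mu$.

**(A2)** A *coordinate system* is a diffeomorphism $q$ of $M$ onto $\mathbb R^n$. We write $d^nq=J\,d\mu$ and $\psi=J^{1/2}$.

Coordinates are smooth unless stated otherwise, and potentials are real. In $L^2(M,\mu)$ the momenta are $\hat p_j=-i\psi\,\partial_j\psi^{-1}$. The Hermitian real combinations of the three arrangements of factors, with total weight one, are

$$\hat H_q=c\,(\omega^{ij}\hat p_i\hat p_j+\hat p_i\hat p_j\omega^{ij})+(1-2c)\,\hat p_i\omega^{ij}\hat p_j,\qquad c=\frac{2-\nu}4. \tag{1}$$

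The rules of Rivier, Born–Jordan and Weyl have $\nu=0,\ 2/3,\ 1$. We also put $A=(\nu-1)/2$, so that $A+2c=1/2$.

For $f\in C_c^\infty(\mathbb R^n)$, the quadratic form of (1) on the state $\psi\cdot f(q)$ is

$$\int\omega^{ij}\bigl(\partial_i\bar f\,\partial_jf-c\,\partial_i\partial_j|f|^2\bigr)\,d^nq. \tag{2}$$

Integration by parts gives, for every compactly supported Lipschitz function $f$ on $M$,

$$\int|\nabla f|^2\psi^2\,d\mu=\int\Bigl(|\nabla(\psi f)|^2+\frac{\Delta\psi}\psi|\psi f|^2\Bigr)d\mu. \tag{3}$$

Hence $\hat H_q=-\Delta+V_q$, where (compare Tagirov, 2013)

$$V_q=\frac{\Delta\psi}{\psi}-c\,\partial_i\partial_j\omega^{ij}. \tag{4}$$

This function on $M$ is unchanged by affine transformations of $q$.

The form (2) requires only continuity of $\omega^{ij}$. We call $q$ *admissible* if it is a $C^1$ diffeomorphism onto $\mathbb R^n$ with smooth density $J$. For such $q$, the equality $V_q=W$ means that

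$$c\,\partial_i\partial_j\omega^{ij}=(\Delta\psi/\psi-W)\circ q^{-1}$$

as distributions on $\mathbb R^n$. By (3), the form (2) is then exactly that of $-\Delta+W$. The states $\psi\cdot f(q)$ are dense in $C^1_c(M)$.

### 2.2. FORMULATION OF THE RESULTS

**Theorem 1.** *Let $n\ge2$ and $\nu=2$. A smooth function $W$ is the quantum potential of an admissible system if and only if the equation $(-\Delta+W)\psi=0$ has a positive solution not in $L^2$. The system can then be chosen smooth. If $M$ is complete, the condition is equivalent to the following: $-\Delta+W\ge0$ on $C_c^\infty(M)$, and the equation has no nonzero solution in $L^2$.*

**Theorem 2.** *Let $n\ge2$ and $\nu\ne2$. Let $W$ be any smooth function, $x$ any smooth coordinate system, and $\delta$ any positive continuous function on $M$.*

*(a) There is an admissible system $q$ with $d^nq=d^nx$, $|q-x|\le\delta$ and $V_q=W$ on all of $M$.*

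*(b) If $n\ge3$ and $\nu\ne1$, there is a smooth system $q$ with $|q-x|\le\delta$ and $V_q=W$ on all of $M$.*

Theorem 2 needs no condition on the metric or on $W$ at infinity. In its proof we assume $\delta\le1$.

### 2.3. TRANSFORMATION LAW OF THE QUANTUM POTENTIAL

Put $U=\ln J$ and

$$\mathcal D=\partial_i\omega^{ij}\partial_j=\Delta+\nabla U\cdot\nabla .$$

Since $\Delta q^i=\partial_j\omega^{ij}-\omega^{ij}\partial_jU$, we have $\partial_i\partial_j\omega^{ij}=\partial_i\Delta q^i+\mathcal DU$.

Up to sign, $J$ is the determinant of the gradients $\nabla q^k$ in an orthonormal frame. Differentiate its logarithm twice. The Ricci identity and the relation $\nabla_i\nabla_jq^k=-\gamma^k_{ij}$, where $\gamma^k_{ij}$ are the Christoffel symbols, give

$$\Delta U=\partial_i\Delta q^i+R-\omega^{ij}\gamma^k_{il}\gamma^l_{jk}.$$

Here $R>0$ on a sphere. As $\mathcal DU+\Delta U=4\Delta\psi/\psi$, formula (4) becomes

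$$V_q=2A\frac{\Delta\psi}\psi+c\,\bigl(R-\omega^{ij}\gamma^k_{il}\gamma^l_{jk}\bigr). \tag{5}$$

For $\nu=1$ this is the known Weyl potential.

Now let $x$ and $q$ be two systems, and take all components and derivatives in $x$. Put

$$B=\frac{\partial q}{\partial x},\qquad u=\ln|\det B|,\qquad K^k_{ij}=(B^{-1})^k_l\,\partial_i\partial_jq^l .$$

Passing from $x$ to $q$ replaces $\psi$ by $e^{u/2}\psi$ and $\gamma$ by $\gamma-K$ in (5). Using $\partial_k\omega^{ij}=-\gamma^i_{kl}\omega^{lj}-\gamma^j_{kl}\omega^{li}$, we obtain

$$V_q-V_x=A\bigl(\mathcal Du+\tfrac12|\nabla u|^2\bigr)-c\,\bigl(\partial_k\omega^{ij}K^k_{ij}+\omega^{ij}K^k_{il}K^l_{jk}\bigr). \tag{6}$$

In particular, for $q^k=x^k+tY^k$,

$$\frac{d}{dt}V_q\Big|_{t=0}=A\,\mathcal D(\partial_kY^k)-c\,\partial_k\omega^{ij}\,\partial_i\partial_jY^k. \tag{7}$$

## 3. THE ORDERING $\nu=2$

We prove Theorem 1. For $c=0$, formula (4) says that $\psi$ is a positive solution of $(-\Delta+V_q)\psi=0$. Moreover $\int\psi^2d\mu=\int d^nq=\infty$.

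Conversely, let $\psi\notin L^2$ be a positive solution of $(-\Delta+W)\psi=0$. By Greene and Shiohama (1979), two smooth positive volume forms on a connected oriented noncompact manifold are related by a diffeomorphism if they have the same total volume, finite or infinite, and the same ends of finite volume. For $n\ge2$ the space $\mathbb R^n$ has one end. So there is a smooth system with $d^nq=\psi^2d\mu$, and then $V_q=W$.

Let $M$ be complete. By Theorem 1 of Fischer-Colbrie and Schoen (1980), a positive solution $\psi$ exists if and only if $-\Delta+W\ge0$ on $C_c^\infty(M)$. Suppose that it exists, and let $h\in L^2$ be a real solution. For a cut-off $\chi$, formula (3) and the equation for $h$ give

$$\int\psi^2|\nabla(\chi h/\psi)|^2d\mu=\int h^2|\nabla\chi|^2d\mu .$$

By completeness we can take $\chi=1$ on larger and larger balls, with $\sup|\nabla\chi|\to0$. Hence $h/\psi$ is constant. A nonzero $L^2$ solution therefore exists if and only if $\psi\in L^2$. ∎

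## 4. THE OTHER ORDERINGS: COORDINATES OF CLASS $C^1$

### 4.1. CORRUGATION OF A COORDINATE SYSTEM

Fix a system $x$ and put $\theta=x^n/\epsilon$. Greek indices run from $1$ to $n-1$.

A *two-scale function* is a family $f(x,\theta,\epsilon)$ which is $2\pi$-periodic in $\theta$ and smooth in all its arguments up to $\epsilon=0$. Its value at $\epsilon=0$ is its *profile*, and $\langle f\rangle$ is its mean over $\theta$. The symbol $\mathcal O(\epsilon^k)$ denotes $\epsilon^k$ times a two-scale function. The derivatives $\partial_\alpha$ preserve this class, and $\partial_n$ lowers $k$ by one.

A *corrugation* of $x$ with amplitude $a\in C_c^\infty$ is a family $q$, equal to $x$ outside a fixed compact set, of the form

$$q^1=x^1+\epsilon\,\bigl(a(x)\sin\theta+a_0(x)\bigr)+\mathcal O(\epsilon^2),\qquad q^n=x^n+\mathcal O(\epsilon^2), \tag{8}$$

with $a_0$ smooth and the other coordinates unchanged. We call $1$ its *direction* and $n$ its *phase*. Any two distinct indices can play these roles.

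The map $(x,\theta)\mapsto(q,\ \theta+(q^n-x^n)/\epsilon)$ of $\mathbb R^n\times S^1$ is smooth in $\epsilon$ and is the identity at $\epsilon=0$. Hence $q$ is a coordinate system for small $\epsilon$. Also, a two-scale function of $x$ is a two-scale function of $q$ with the same profile.

We have $B^k_l=\delta^k_l+a\cos\theta\,\delta^k_1\delta^n_l+\mathcal O(\epsilon)$. Put

$$G=\omega^{nn},\qquad P=\tfrac12Ga^2 .$$

The new and old components of the metric, both regarded as functions on $\mathbb R^n$, are related by

$$\tilde\omega^{kl}=\omega^{kl}+a\cos\theta\,(\delta^k_1\omega^{nl}+\delta^l_1\omega^{nk})+2P\cos^2\theta\;\delta^k_1\delta^l_1+\mathcal O(\epsilon). \tag{9}$$

For small $\epsilon$, the least eigenvalue of $\omega^{kl}$ at each point of $\mathbb R^n$ is thus divided by at most $2(1+|a|)^2$.

In the rest of this section all systems have the same density $J$. Put $F=(\Delta\psi/\psi-W)/c$ and define on $\mathbb R^n$ the *defect*

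$$\mathcal E_q=F\circ q^{-1}-\partial_k\partial_l\omega^{kl}.$$

Our aim is $\mathcal E_q=0$. Let $Q_k=[-k,k]^n$.

**Lemma 1.** *For each amplitude $a$ there is a volume-preserving corrugation with*

$$\mathcal E_q=\mathcal E_x-\partial_1^2P+\partial_n^2r_\epsilon,$$

*where $r_\epsilon$ is smooth and tends to zero uniformly on each $Q_k$.*

*Proof.* Put $\Sigma=-\epsilon^2a\cos\theta$ and take the time-one map of the divergence-free field $(\partial_n\Sigma)\partial_1-(\partial_1\Sigma)\partial_n$. Its equations in the variables $(x,\theta)$ are smooth in $\epsilon$, and the map has the form (8).

Let $\Theta^{kl}=\tilde\omega^{kl}-\omega^{kl}-P\delta^k_1\delta^l_1$. By (9), its profile has zero mean and $\Theta^{nn}=\mathcal O(\epsilon)$. Let $T$ denote integration from $0$ in the $n$-th variable. If a two-scale function has a profile of zero mean, its image under $T$ is $O(\epsilon)$ on cubes. Therefore the bracket in

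$$\partial_k\partial_l\Theta^{kl}=\partial_n^2\bigl[\Theta^{nn}+2T\partial_\alpha\Theta^{n\alpha}+T^2\partial_\alpha\partial_{\alpha'}\Theta^{\alpha\alpha'}\bigr]$$

is $O(\epsilon)$ on cubes. So is $T^2(F\circ q^{-1}-F\circ x^{-1})$. ∎

### 4.2. PROOF OF THEOREM 2(a)

The construction proceeds in stages. After stage $k$, the current smooth system will satisfy

$$\mathcal E=\sum_i\partial_i^2r_i,\qquad |r_i|<\eta_k:=4^{-k-1}8^{-n}\lambda_k\qquad\text{on }Q_k. \tag{10}$$

Here the $r_i$ are smooth, and $\lambda_k>0$ is a lower bound for the eigenvalues of $\omega^{ij}$ on $Q_k$. To each index $i$ we attach the index $j=i+1$ modulo $n$.

Assume (10). We first find smooth functions $P_i$ such that

$$\mathcal E=\sum_i\partial_i^2P_i\ \text{ and }\ P_i>0\ \text{ on }Q_{k+1},\qquad P_i<2\eta_k\ \text{ on }Q_{k-1}. \tag{11}$$

Cut off the $r_i$ outside $Q_k$ so that $|r_i|<\eta_k$ everywhere. The remainder $\mathcal E-\sum\partial_i^2r_i$ vanishes on $Q_k$. By a partition of unity it equals $\sum_jh_j$, with $h_j$ supported in $|q^j|\ge k-\frac12$. Put

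$$P_i=r_i+\eta_k+T_i^2h_j+C\chi(q^j).$$

Here $T_i$ is integration from $0$ in $q^i$. The function $\chi\ge0$ vanishes for $|q^j|\le k-1$ and equals $1$ for $|q^j|\ge k-\frac12$. Since $i\ne j$, the last term is annihilated by $\partial_i$, and $T_i^2h_j$ is supported where $\chi=1$. Thus (11) holds for large $C$.

To start the process we need only the first part of (11), on $Q_1$. It is obtained by integrating $\mathcal E$ twice and adding constants.

Now apply Lemma 1 successively for $i=1,\dots,n$, with direction $i$ and phase $j$. Choose the amplitude equal to $(2P_i/\omega^{jj})^{1/2}$ near $Q_{k+1}$, where $\omega^{jj}$ refers to the current system. By the remark after (9), these amplitudes have an upper bound on $Q_{k+1}$, and the final eigenvalues have a positive lower bound $\lambda_{k+1}$ there. Both bounds are independent of the $n$ small parameters $\epsilon$. Thus $\eta_{k+1}$ is fixed before these parameters are chosen. Taking them small enough gives (10) for $k+1$.

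We also require that the $m$-th corrugation of the whole process change the coordinates by less than $2^{-m}\delta$. The systems then converge to a map $q$ with $|q-x|\le\delta$.

On $Q_{k-1}$, the amplitudes of stage $k+1$ are at most $2^{-k}$. Indeed, as long as they are at most $1$, the eigenvalues there stay above $8^{-n}\lambda_k$, and then $a^2\le4\eta_k8^n/\lambda_k=4^{-k}$. So we may assume that the Jacobi matrices of this stage differ from the identity by at most $2^{1-k}$ on $Q_{k-1}$.

All the systems map a given compact subset of $M$ into one fixed cube. Hence their differentials, and the inverses of these, converge locally uniformly. The limit $q$ is a $C^1$ local diffeomorphism with density $J$. It is proper because $|q-x|\le1$. It is therefore a covering of $\mathbb R^n$, and so a diffeomorphism.

Finally, $\omega^{ij}$ and $F\circ q^{-1}$ converge locally uniformly on $\mathbb R^n$. In particular $\lambda_k$ is bounded and $\eta_k\to0$. By (10), $\mathcal E_q=0$ as a distribution. ∎

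## 5. THE OTHER ORDERINGS: SMOOTH COORDINATES

Here $\nu\ne1,2$, so that $A\neq0$ and $c\ne0$. We construct corrugations which change the potential by an exactly prescribed amount. Each compact set then needs only finitely many of them.

### 5.1. AVERAGED EFFECT OF A CORRUGATION

Subscripts on $S$, $Z$, $w$ and $\sigma$ denote partial derivatives, with $x$ and $\theta$ treated as independent. A prime denotes $\partial_1$. Take

$$q^1=x^1+\epsilon S,\qquad S=a\sin\theta,\qquad q^n=x^n+\epsilon^2Z(x,\theta),\qquad\langle Z\rangle=0, \tag{12}$$

and define

$$\beta=\frac cA\,\frac{G'}G,\qquad \mathcal MP=-cP''+\tfrac12(\beta P)'-\tfrac14\beta^2P. \tag{13}$$

**Lemma 2.** *For the system (12), $V_q=\epsilon^{-1}V_{-1}+V_0+\mathcal O(\epsilon)$, where*

$$V_{-1}=AG\,\partial_\theta^2\,(Z_\theta+S'-\beta S). \tag{14}$$

*There is a unique $Z$ with $V_{-1}=0$, and for it $\langle V_0\rangle=V_x+\mathcal MP$.*

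*Proof.* In (6) we have $u=\epsilon w+\mathcal O(\epsilon^2)$, with $w=S'+Z_\theta$. Only $K^1_{ij}$ and $K^n_{ij}$ are nonzero. Inverting the block of $B$ with indices $1,n$ gives

$$K^1_{nn}=\epsilon^{-1}S_{\theta\theta}+2S_{\theta n}-S'S_{\theta\theta}-S_\theta Z_{\theta\theta}+\mathcal O(\epsilon),$$

$$K^1_{n\alpha}=S_{\theta\alpha}+\mathcal O(\epsilon),\qquad K^1_{\alpha\alpha'}=\mathcal O(\epsilon),$$

$$K^n_{nn}=Z_{\theta\theta}+\mathcal O(\epsilon),\qquad K^n_{n\alpha}=\epsilon Z_{\theta\alpha}+\mathcal O(\epsilon^2),\qquad K^n_{\alpha\alpha'}=\mathcal O(\epsilon^2).$$

It follows that

$$\omega^{ij}K^k_{il}K^l_{jk}=G\,\bigl((S'_\theta)^2+Z_{\theta\theta}^2+2S_{\theta\theta}Z'_\theta\bigr)+\mathcal O(\epsilon).$$

The coefficient of $\epsilon^{-1}$ in (6) is $AGw_{\theta\theta}-cG'S_{\theta\theta}$, which is (14). It vanishes exactly when $w=\beta S$, that is, when $Z_\theta=z\sin\theta$ with $z=\beta a-a'$.

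Put $\rho=a^2/2$. Modulo $O(\epsilon)$, the means of the terms of (6) are

$$\langle\mathcal Du\rangle=0,\qquad\langle|\nabla u|^2\rangle=G\beta^2\rho,$$

$$\langle\partial_k\omega^{ij}K^k_{ij}\rangle=\tfrac12G'(aa'-az)=G'(\rho'-\beta\rho),$$

$$\langle\omega^{ij}K^k_{il}K^l_{jk}\rangle=\tfrac12G\,(a'^2+z^2-2az')=G\,\bigl(\rho''-2(\beta\rho)'+\beta^2\rho\bigr).$$

Since $cG'=A\beta G$, we obtain

$$\langle V_0\rangle-V_x=G\,\bigl[-c\rho''+2c(\beta\rho)'-A\beta\rho'+(\tfrac32A-c)\beta^2\rho\bigr].$$

Substituting $P=G\rho$ in (13) and using $A+2c=\frac12$ gives the same expression. ∎

### 5.2. AN A PRIORI ESTIMATE

We need a bound for the adjoint of (7) that survives rapid oscillation of the coordinates. Let $\Omega\Subset\Omega_1$ be open balls in a fixed system $x$.

**Lemma 3.** *For each $C_0$ there are $C,\epsilon_0>0$ with the following property. Let $y$ be a smooth system such that, on $\Omega_1$,*

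$$|y-x|\le\epsilon_0,\qquad|\partial y/\partial x|+|\partial x/\partial y|+|\nabla\ln J_y|\le C_0 .$$

*Let $\phi\in C_c^\infty(\Omega)$ satisfy, with $\partial_k$ and $\mathcal D$ referring to $y$,*

$$\partial_1(\mathcal D\phi+\partial_kY^k)=h+E^0+\partial_kE^k, \tag{15}$$

*where $Y$ and $E$ are smooth, $|Y|\le C_0|\phi|$ and $|E|\le C_0(|\phi|+|\nabla\phi|)$. Then $\|\phi\|_{L^2}\le C\|h\|_{L^2}$.*

*Proof.* Let $\varphi=e^{\lambda x^1}$, with $\lambda$ large and fixed. Put

$$\Lambda=\Bigl(\tau^2-\sum_k\partial_{x^k}^2\Bigr)^{1/2},\qquad\Delta_\tau=e^{\tau\varphi}\Delta e^{-\tau\varphi},\qquad\|f\|_\tau=\|e^{\tau\varphi}f\|_{L^2(\Omega_1)} .$$

The classical Carleman estimate (Hörmander, 1963, Chapter VIII) states that

$$\|\Lambda^2v\|_{L^2}\le C\tau^{1/2}\|\Delta_\tau v\|_{L^2}$$

for $v\in C_c^\infty(\Omega_1)$ and large $\tau$.

We lower the Sobolev index as in Kenig, Sjöstrand and Uhlmann (2007). Take $v=e^{\tau\varphi}\phi$ and a cut-off $\chi\in C_c^\infty(\Omega_1)$ equal to $1$ near $\bar\Omega$. Apply the estimate to $\chi\Lambda^{-1}v$. The commutators of $\chi\Lambda^{-1}$ with $\Delta_\tau$ and $\Lambda^2$ have order zero, uniformly in $\tau$. Therefore

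$$\|\Lambda v\|_{L^2}\le C\tau^{1/2}\bigl(\|\Lambda^{-1}\Delta_\tau v\|_{L^2}+\|v\|_{L^2}\bigr).$$

The last term is absorbed because $\Lambda\ge\tau$. Thus, if $\Delta\phi=f_0+\operatorname{div}f$ on $\Omega_1$, then

$$\mathcal N:=\tau\|\phi\|_\tau+\|\nabla\phi\|_\tau\le C\bigl(\tau^{-1/2}\|f_0\|_\tau+\tau^{1/2}\|f\|_\tau\bigr). \tag{16}$$

Let $Ig=-\int_{y^1}^\infty g\,dy^1$. If $\tau\epsilon_0\le1$, replacing $x^1$ by $y^1$ changes the weight by a bounded factor. Since $\varphi$ increases at a positive rate, Young's inequality along the $y^1$-lines gives $\|Ig\|_\tau\le C\tau^{-1}\|g\|_\tau$ for $g$ supported in $\Omega$.

Applying $I$ to (15) yields

$$\mathcal D\phi=I(h+E^0)+\partial_kf^k,\qquad f^k=IE^k-Y^k .$$

Hence $\Delta\phi=f_0+\operatorname{div}f$, with $|f_0|\le|Ih|+|IE^0|+C(|f|+|\nabla\phi|)$. Consequently

$$\|f\|_\tau\le C\tau^{-1}\mathcal N,\qquad\|f_0\|_\tau\le C(\|h\|_\tau+\mathcal N).$$

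Now (16) gives $\mathcal N\le C\tau^{-1/2}(\|h\|_\tau+\mathcal N)$. Fix $\tau$ large and take $\epsilon_0=1/\tau$. ∎

### 5.3. EXACT CORRUGATION

**Proposition.** *Let $x$ be a smooth system, $a\in C_c^\infty(M)$, $\mathcal K\subset M$ compact, and $m\in\mathbb N$. For small $\epsilon$ there are smooth systems $q_\epsilon$, equal to $x$ outside a fixed compact set, with the following properties.*

*(S1) $V_{q_\epsilon}=V_x+\mathcal MP$ on $\mathcal K$.*

*(S2) As $\epsilon\to0$, $q_\epsilon\to x$ uniformly, and in $C^m$ outside $\operatorname{supp}a$.*

*(S3) $\tilde\omega^{nn}\to\omega^{nn}$ uniformly on $\mathbb R^n$, together with the first and second derivatives in the first $n-1$ variables.*

*Proof.* Put $W_*=V_x+\mathcal MP$. Let $\Omega$ be an open ball containing $\mathcal K\cup\operatorname{supp}a$.

*Step 1: solution to arbitrary order.* Add a term $\sigma(x)$ to $q^1$ in (12). This replaces the base system by $x_\sigma=(x^1+\sigma,x^2,\dots,x^n)$. The phase and the functions $a,G,P$ on $M$ are unchanged. So Lemma 2 applies, with $\partial_1$ replaced by $(1+\sigma')^{-1}\partial_1$. Denote the corresponding operator (13) by $\mathcal M_\sigma$.

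Consider the following equations for $(\sigma,Z)$:

$$\epsilon\,(V_q-\langle V_q\rangle)=0,\qquad\langle V_q\rangle=W_* . \tag{17}$$

Their left sides are smooth functions of $x,\theta,\epsilon$ and finitely many derivatives of $(\sigma,Z)$, or means of such functions. This holds up to $\epsilon=0$ because $\langle V_{-1}\rangle=0$.

At $\epsilon=0$ the first equation determines $Z=Z[\sigma]$. The second then reads $V_{x_\sigma}+\mathcal M_\sigma P=W_*$, and is solved by $\sigma=0$.

We claim that the linearization of the system at this solution can be solved on $\bar\Omega$ for all smooth right sides, the first having zero mean. The first equation is solved by inverting $AG\,\partial_\theta^3$. Variations tangent to the family $(\sigma,Z[\sigma])$ do not disturb it. By (7), they change the second equation by

$$\mathcal P\sigma=A\,\mathcal D\partial_1\sigma+(\text{terms of order}\le2),$$

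since $\mathcal M_\sigma P$ contains at most two derivatives of $\sigma$. It remains to solve $\mathcal P\sigma=f$.

We use a theorem of Duistermaat and Hörmander (Hörmander, 1985, Theorem 26.1.7). Suppose that an operator has a real principal symbol and no complete bicharacteristic over a given compact set. Then the solutions of the adjoint equation supported in that set are smooth. Moreover, for each smooth right side orthogonal to them, the equation has a smooth solution near the set.

Up to a constant factor, the principal symbol of $\mathcal P$ is $\xi_1|\xi|^2$. Its bicharacteristics project onto the $x^1$-lines, which leave $\bar\Omega$. The equation $\mathcal P^*\phi=0$ has the form (15) with $y=x$ and $h=0$. By Lemma 3, it has no nonzero smooth solution of compact support. This proves the claim.

We can therefore solve (17) on $\bar\Omega$, order by order, with series

$$\sigma=\sum_{j\ge1}\epsilon^j\sigma^{(j)},\qquad Z=\sum_{j\ge0}\epsilon^jZ^{(j)} .$$

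The $\sigma^{(j)}$ are taken real and compactly supported. The $Z^{(j)}$ vanish outside $\operatorname{supp}a$, because there $Z=0$ solves the first equation for every $\sigma$. Truncation at order $N$ gives a corrugation $y$ with

$$V_y-W_*=\mathcal O(\epsilon^N)\quad\text{on }\bar\Omega. \tag{18}$$

*Step 2: a right inverse.* Seek $q^k=y^k+X(y^k)$, where $X$ is a vector field on $\Omega$. Let $L$ be the linearization of $X\mapsto V_q$ at $X=0$. It is given by (7) in the system $y$. In the fixed system $x$ it has the form

$$LX=A\,\Delta\operatorname{div}X+(\text{terms of order}\le2).$$

The lower coefficients are two-scale functions multiplied by fixed powers of $1/\epsilon$. Let $L^*$ be the adjoint with respect to the metric and the measure $d^ny$.

In the system $y$, with $m^{jk}=\partial_1\tilde\omega^{jk}$, formula (7) gives

$$(L^*\phi)\cdot\frac{\partial}{\partial y^1}=-\partial_1\bigl(A\mathcal D\phi+c\,\partial_j(m^{j1}\phi)\bigr)-c\sum_{k\ne1}\partial_k\partial_j(m^{jk}\phi). \tag{19}$$

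By (9), the $m^{jk}$ are two-scale functions. For $k\ne1$ the profile of $m^{nk}$ does not depend on $\theta$, so $\partial_jm^{jk}$ is bounded uniformly in $\epsilon$. Also $\ln(J_y/J_x)=\mathcal O(\epsilon)$ has bounded gradient. Thus Lemma 3 applies to (19). By density,

$$\|\phi\|_{L^2}\le C\|L^*\phi\|_{L^2},\qquad\phi\in H^3_0(\Omega), \tag{20}$$

uniformly for small $\epsilon$.

Fix an integer $s>n/2+m+4$. Below, $b$ denotes an exponent that depends on $s$ but not on $N$. Constants may depend on $N$.

The principal part of $LL^*$ is $-A^2\Delta^3$. Hence $LL^*:H^{s+6}\cap H_0^3(\Omega)\to H^s(\Omega)$ is Fredholm of index zero, and the estimate for the Dirichlet problem (Agmon, Douglis and Nirenberg, 1959) gives

$$\|\phi\|_{H^{s+6}}\le C\|LL^*\phi\|_{H^s}+C\epsilon^{-b}\|\phi\|_{H^{s+5}} .$$

By interpolation, the last norm can be replaced by $\|\phi\|_{L^2}$ at the cost of increasing $b$. By (20), $\|\phi\|_{L^2}\le C\|LL^*\phi\|_{L^2}$. So $LL^*$ is invertible, and

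$$\mathcal R=L^*(LL^*)^{-1}:H^s\to H^{s+3}$$

is a right inverse of $L$ with norm at most $C\epsilon^{-b}$.

*Step 3: the exact solution.* By (6), $V_q$ is a polynomial, with smooth coefficients, in $1/\det B$ and the derivatives of $q$ up to third order. Since $\det(\partial y/\partial x)=1+\mathcal O(\epsilon)$ and $H^s$ is an algebra, we may increase $b$ so that the following holds. On the ball $\|X\|_{H^{s+3}}\le\epsilon^b$, the map $X\mapsto V_q\in H^s$ has second derivative bounded by $C\epsilon^{-b}$.

Put $X=\mathcal Rf$. The equation $V_q=W_*$ becomes

$$f=(W_*-V_y)-\mathcal Q(f),$$

where $\mathcal Q(0)=0$ and, in the $H^s$ norm,

$$\|\mathcal Q(f)-\mathcal Q(g)\|\le C\epsilon^{-3b}(\|f\|+\|g\|)\,\|f-g\|$$

for $\|f\|,\|g\|\le\epsilon^{3b}$. By (18), $\|W_*-V_y\|_{H^s}\le C\epsilon^{N-s}$. For $N>3b+s$ and small $\epsilon$, the contraction principle gives a solution with $\|f\|_{H^s}\le C\epsilon^{N-s}$. Taking $N$ larger, we obtain

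$$\|q-y\|_{C^{m+4}(\Omega)}=O(\epsilon^{10}). \tag{21}$$

The function $\phi=(LL^*)^{-1}f$ is of class $C^7$. It solves the scalar sixth-order equation $V_q=W_*$, in which $X=L^*\phi$ and all the data are smooth. By (7) and (21), the principal symbol of the linearization at $\phi$ is close to $A^2|\xi|^6$. Interior elliptic regularity shows that $\phi$, and hence $q$, is smooth in $\Omega$.

Finally take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\mathcal K\cup\operatorname{supp}a$, and put $q_\epsilon=x+\zeta(q-x)$. By (21), this differs from the corrugation $x+\zeta(y-x)$ by $O(\epsilon^{10})$ in $C^{m+4}$. So it is a coordinate system, and (S1) holds. Outside $\operatorname{supp}a$ the corrugation reduces to the term $\zeta\sigma=O(\epsilon)$, which gives (S2). Property (S3) follows from the relation $\tilde\omega^{nn}=\omega^{nn}+\mathcal O(\epsilon)$ in (9). ∎

### 5.4. PROOF OF THEOREM 2(b)

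On a short segment, the equation $\mathcal MP=W-V_q$ has a positive solution. We use segments tangent to spheres, so that the errors made at their ends are pushed outwards. All corrugations will have the same phase $n$. By (S3), the permissible length of the segments then does not deteriorate during the construction.

We start from $q=x$ and maintain two conditions.

**(I1)** $|q-x|<\delta$.

**(I2)** At each point of $\mathbb R^n$, the first and second derivatives of $\ln\omega^{nn}$ in the first $n-1$ variables differ from their initial values by less than $1$.

By (S2) and (S3), the Proposition preserves both conditions when $\epsilon$ is small.

After a rotation of the first $n-1$ coordinates, any Euclidean unit vector $v\perp e_n$ can serve as the direction. By (I2), the corresponding $\beta$ and $\beta'$ are bounded on $|q|\le r+2$ by a constant depending only on $r$ and the initial system. Hence there is a nonincreasing function $\ell(r)\in(0,1]$ with the following property. On every segment $p+tv$, $|t|\le\ell(r)$, lying in this ball, the solution of $\mathcal MP=0$ with $P=1$ and $P'=0$ at $t=0$ is positive.

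Define

$$r_0=0,\qquad\ell_k=\ell(r_k),\qquad d_k=\frac{\ell_k^2}{100(r_k+1)},\qquad r_{k+1}=r_k+d_k .$$

Then $r_k\to\infty$. Before the construction begins, decrease $\delta$ so that $\delta\le d_k$ wherever $\bigl||x|-r_k\bigr|\le2$.

Suppose that $V_q=W$ for $|x|<r_k$. We extend this equality to $\mathcal K=\{|x|\le r_{k+1}\}$. Choose a finite $d_k$-net on the sphere of radius $r_k$ in $\mathbb R^n$, and treat its points $p$ in turn.

Since $n\ge3$, there is a unit vector $v$ orthogonal to both $p$ and $e_n$. In the current system consider the tube

$$q=p+tv+\xi,\qquad|t|\le\ell_k,\quad\xi\perp v,\quad|\xi|\le4d_k .$$

Along its segments, solve $\mathcal MP_*=W-V_q$ with $P_*=C$ and $P_*'=0$ at $t=0$. For large $C$, the function $P_*$ is positive on the tube.

Let $\eta(t)$ equal $1$ for $|t|\le\ell_k/2$ and be supported in $|t|<\ell_k$. Let $\chi(\xi)$ equal $1$ for $|\xi|\le3d_k$ and be supported in $|\xi|<4d_k$. Apply the Proposition to the current system, with the set $\mathcal K$ and the amplitude

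$$a=\eta\chi\,(2P_*/G)^{1/2}.$$

On the part $|t|\ge\ell_k/2$ of the tube,

$$|q|\ge\bigl(r_k^2+\ell_k^2/4\bigr)^{1/2}-4d_k\ge r_k+8d_k .$$

On $\mathcal K$ we have $|q|\le r_k+2d_k$ by (I1), so $\mathcal K$ misses this part. On the rest of the tube, $\mathcal MP=\chi^2(W-V_q)$.

By (S1), the step therefore multiplies $W-V_q$ on $\mathcal K$ by $1-\chi^2$ inside the tube, and leaves it unchanged outside. Its zeros in $\mathcal K$ are preserved. In addition, it now vanishes at the points of $\mathcal K$ with $|x-p|\le2d_k$, since these satisfy $|q-p|\le3d_k$. As $p$ runs through the net, such points cover the shell $r_k\le|x|\le r_{k+1}$. Thus $V_q=W$ on $\mathcal K$.

The tubes of this shell miss the set $\{|x|\le r_k-2\}$. By (S2), we can require that the $m$-th step of the whole process change $q$ on that set by at most $2^{-m}$ in $C^m$, and change $\ln J$ there by at most $2^{-m}$. The systems then converge, with all derivatives, on compact sets. The limit is a smooth local diffeomorphism $q$ with $V_q=W$ and $|q-x|\le\delta$. It is proper, and hence a diffeomorphism onto $\mathbb R^n$. ∎

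## 6. DISCUSSION OF THE RESULTS

The first consequence is an exact form of the uniqueness of the ordering.

**Corollary.** *For $n\ge2$ and any metric on $M$, each of the following properties holds if and only if $\nu=2$.*

*(i) Some smooth function is not the quantum potential of any admissible system.*

*(ii) The operators $\hat H_q$ of all smooth systems have a common lower bound.*

*(iii) Smooth systems with the same volume element have the same $\hat H_q$.*

*Proof.* For $\nu=2$, the form (2) is nonnegative and (4) depends only on $J$. This gives (ii) and (iii), and a large negative constant gives (i).

For $\nu\ne2$, property (i) fails by Theorem 2(a). The system constructed there is a limit of smooth systems with the same $J$, and (2) passes to the limit for each fixed $f$. So (ii) would bound all the operators $-\Delta+W$ from below by one constant, and (iii) would make them all equal. ∎

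The second consequence concerns exact agreement with the quasi-classical Hamiltonian $-\Delta+R/6$. For $\nu\neq2$ it can always be achieved, and so can $V_q=0$. For $\nu=2$ it is a spectral property of the space, given by Theorem 1.

- It can be achieved on every complete space of infinite volume with $R\ge0$. There the cut-off argument of Section 3 shows that an $L^2$ zero mode is constant, and hence zero.
- On hyperbolic space of curvature $-1$, the operator $-\Delta+R/6$ has no eigenvalues and its spectrum begins at $(n-1)(n-3)/12$. Agreement is therefore possible exactly when $n\ge3$.
- In the borderline case $n=3$ of this example, normal coordinates give the agreement on the whole space. Indeed $\psi=r/\sinh r$, where $r$ is the distance from the origin, and $\Delta\psi/\psi=-1=R/6$.

The results have content even without curvature. Weyl quantization of a free particle in Euclidean space, in suitable volume-preserving $C^1$ coordinates arbitrarily close to the Cartesian ones, gives exactly the harmonic oscillator, or any smooth potential well. With $\nu=2$, the same coordinates leave the particle free.

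The restriction $n\ge2$ in Theorem 2 is necessary. On the line, (6) gives $V_q=Au''+\frac14(2\nu-3)u'^2$ with $u=\ln|q'|$, so the Weyl potential is never positive there. What is not decided here is whether smooth coordinates suffice in Theorem 2 when $\nu=1$ or $n=2$. In these cases we have obtained coordinates of class $C^1$ only.
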